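\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=27mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eps}{\varepsilon}

\title[Reconstruction by counting bounded multipliers]{Reconstruction of a generic rational map by counting bounded two-cycle multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that, in every degree $d\geq2$ and over every field of characteristic other than $2$, the multipliers of periods one and two map the moduli space $\sM_d$ birationally to the closure of its image. We give a shorter proof. We hold the fixed-point multipliers constant and let the fixed points collide at $d-1$ different scales. Counting the bounded two-cycle multipliers shows that every map with the same multipliers degenerates in the same way, and the remaining ambiguity is removed in degree three. Only the orders of growth of the unbounded multipliers are needed. The argument also proves generic injectivity in characteristic $2$.
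\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Except in \S~\ref{subsec:char2}, all fields have characteristic other than $2$.

\subsection{The multiplier morphism and the main theorem}
For $d\geq2$, let $\sM_d$ be Silverman's moduli scheme of degree-$d$ rational maps. Its base change $\sM_{d,F}$ to a field $F$ is a geometrically integral affine variety, whose points over an algebraically closed field are the conjugacy classes $[f]$ of such maps. For $n\geq1$, put
\[
\Phi_{n,f}(T):=\prod_{z\in\Fix(f^{\circ n})}\bigl(T-(f^{\circ n})'(z)\bigr).
\]
Here the $d^n+1$ fixed points are counted with multiplicity, and the derivative is taken in a local coordinate at $z$. Up to sign, the non-leading coefficients of $\Phi_{1,f}$ and $\Phi_{2,f}$ are the elementary symmetric functions of the multipliers. These functions are regular on $\sM_d$ over $\Z$, and they are the coordinates of a morphism
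\[
\tau_{d,2,F}:\sM_{d,F}\to\A_F^{d+1}\times\A_F^{d^2+1}.
\]
For these facts, see \cite{Sil98} and \cite[\S\S~4.4--4.5]{Sil07}. When $F$ is algebraically closed, \emph{generic injectivity} means that every point of some dense open subset of $\sM_{d,F}$ is alone in its fiber, the fiber being taken in the whole moduli space.

McMullen \cite{McM87} showed that a complex rational map outside the flexible Latt\`es families is determined up to finitely many conjugacy classes by all of its multipliers. Ji and Xie \cite{JX25} showed that a generic map is determined uniquely, and conjectured that periods one and two suffice. This holds for $d=2$ by Milnor \cite{Mil93} and for $d=3$ by Gotou \cite{Got23}, and the version for polynomials is due to Huguin \cite{Hug24}. Zhang settled the conjecture with the following theorem, of which we give a new proof.

\begin{theorem}[{\cite[Theorem~1.1]{Zha26}}]\label{thm:main}
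For every $d\geq2$ and every field $F$ with $\operatorname{char}F\neq2$, the morphism
\[
\tau_{d,2,F}:\sM_{d,F}\to\overline{\tau_{d,2,F}(\sM_{d,F})}
\]
is birational. It is generically injective when $F$ is algebraically closed.
\end{theorem}

Beyond the facts about $\sM_d$ recalled above, we use only the formal implicit function theorem, the extension of absolute values, and elementary field theory. In particular, the cases $d=2,3$ are not assumed.

\begin{remark}
From \cite{Zha26} we keep the normal form and the general plan: order the fixed points, degenerate one map over a non-archimedean field, and examine the clusters of fixed points of a second map with the same multipliers. The degeneration is different. Zhang sends $d$ of the fixed-point indices to zero, so that the positions of the fixed points first appear in the second term of each two-cycle multiplier. That proof computes this term, inverts the resulting pair invariants by a factorization theorem and explicit nonvanishing calculations, and excludes collisions by a cluster identity. None of these steps is needed here. The boundary is controlled by the inequality $\binom m2\geq m-1$.
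\end{remark}

\begin{remark}
Several other ingredients have precedents. The maps attached to clusters in Lemma~\ref{lem:cluster} are rescaling limits of period one in the sense of Kiwi \cite{Kiw15}; for trees of such limits with marked fixed points, see \cite{FT13,Got26}. Huguin \cite[\S~1.1]{Hug24} outlines a different count, of critical points of rescalings, which detects degeneration of polynomials. Gorbovickis \cite{Gor26} degenerates to maps of lower degree to prove independence of multipliers. Finally, the two-cycle equations \eqref{eq:cycle} are Bethe equations for the $\mathfrak{sl}_2$ Gaudin model. The technique of solving such equations when the marked points have widely separated scales goes back to Reshetikhin and Varchenko \cite{RV95}.
\end{remark}

\subsection{Idea of the proof}
Once its fixed-point multipliers are prescribed and generic, a map is determined by the positions $\infty,0,x_2,\ldots,x_d$ of its fixed points. Over a non-archimedean field, take $|x_2|<\cdots<|x_d|$. Then there is one two-cycle for each pair $2\leq i\leq j\leq d$, and its multiplier has absolute value $|x_j/x_i|^2$. Exactly $d-1$ of these multipliers are bounded, that is, have absolute value at most one.

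The finite fixed points of any other map with the same multipliers form a tree of clusters. A vertex with $m$ children contributes $\binom m2$ bounded multipliers, and the sum of $m-1$ over all vertices is $d-1$. The tree must therefore be binary, and the residues of the bounded multipliers identify it with the tree of $x$.

Next, the inverse square roots of the multipliers with $j=i+1$ are formal coordinates on the space of configurations. The two maps thus differ by a signed permutation of these coordinates. On each coordinate axis the problem becomes one about cubic maps, and there the permutation and the signs are seen to be trivial.

\subsection{Organization}
In Section~\ref{sec:deg} we set up the normal form and find the two-cycles of the degenerate map. Section~\ref{sec:count} contains the count and its consequence for cubic maps. In Section~\ref{sec:rec} we recover the ordered fixed points, deduce Theorem~\ref{thm:main}, and treat characteristic $2$.

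\section{Fixed indices and the comb degeneration}\label{sec:deg}
\subsection{The normal form}
A \emph{configuration} is a tuple $x=(x_1,\ldots,x_d)$ of distinct elements of an algebraically closed field. It is \emph{normalized} if $x_1=0$ and $x_d=1$. Given \emph{weights} $c=(c_1,\ldots,c_d)$ in that field, set $x_0:=\infty$, $c_0:=1-c_1-\cdots-c_d$, and
\[
f_{c,x}(z):=z-\frac1{R(z)},\qquad R(z):=\sum_{i=1}^d\frac{c_i}{z-x_i}.
\]
An affine change of $x$ conjugates $f_{c,x}$. The next statement is \cite[Proposition~2.1]{Zha26}; we include a proof.

\begin{proposition}\label{prop:nf}
The degree-$d$ maps with fixed points $x_0,\ldots,x_d$ are exactly the maps $f_{c,x}$ with $c_0c_1\cdots c_d\neq0$. The multiplier of $f_{c,x}$ at $x_i$ is $\lambda_i=1-1/c_i$ for $0\leq i\leq d$.
\end{proposition}
\begin{proof}
Put $\Pi=\prod_{i=1}^d(z-x_i)$. A degree-$d$ map fixing $\infty$ is a quotient $G/B$ of coprime polynomials with $\deg B<\deg G=d$. Its finite fixed points are $x_1,\ldots,x_d$ if and only if $zB-G=\Pi$ after a common scaling of $G$ and $B$. The map is then $z-\Pi/B$. Polynomials $B$ of degree less than $d$ correspond to weights through $B/\Pi=R$. The polynomials $B$ and $G=zB-\Pi$ are coprime if and only if $c_1\cdots c_d\neq0$, and the coefficient of $z^d$ in $G$ is $-c_0$. This proves the first assertion.

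For $i\geq1$ the multiplier is $1-\Pi'(x_i)/B(x_i)=1-1/c_i$. At $\infty$ it is $(zB/G)(\infty)=(1-c_0)/(-c_0)$.
\end{proof}

In particular, we recover the index formula $\sum_i1/(1-\lambda_i)=1$ for every map of degree at least two whose fixed points are simple.

Call $c$ \emph{generic} if $c_1,\ldots,c_d$ are algebraically independent over the prime field. For $I\subseteq\{1,\ldots,d\}$, write $c_I:=\sum_{i\in I}c_i$. Summing generic weights over disjoint nonempty sets again gives generic weights.

Let $c$ be generic and $f=f_{c,x}$. Then $\lambda_i^2\neq1$, so each $x_i$ is a simple fixed point of $f^{\circ2}$. The two points of a two-cycle have equal multiplicity, because $f$ acts as an involution on the scheme $\Fix(f^{\circ2})$. Hence $f$ has $\binom d2$ two-cycles, counted with multiplicity. Let $\Lambda_c(x)$ be the multiset of their multipliers, so that
\begin{equation}\label{eq:split}
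\Phi_{2,f}(T)=\prod_{i=0}^d(T-\lambda_i^2)\prod_{\rho\in\Lambda_c(x)}(T-\rho)^2.
\end{equation}
Distinct points $p,q\notin\{x_0,\ldots,x_d\}$ form a two-cycle if and only if
\begin{equation}\label{eq:cycle}
R(p)=\frac1{p-q},\qquad R(q)=\frac1{q-p}.
\end{equation}
Since $f'=1+R'/R^2$, the multiplier of this cycle is
\begin{equation}\label{eq:mult}
\bigl(1+(q-p)^2R'(p)\bigr)\bigl(1+(q-p)^2R'(q)\bigr).
\end{equation}

\subsection{Quadratic maps}
The first part of the next lemma is a formula from \cite{Mil93}, written in terms of the weights.

\begin{lemma}\label{lem:quad}
\textup{(1)} For $d=2$ and generic weights $(c_1,c_2)$, the unique two-cycle has multiplier
\[
\kappa(c_1,c_2):=1+\frac{(2c_1-1)(2c_2-1)(1-2c_1-2c_2)}{c_1c_2(1-c_1-c_2)}\notin\{0,1\}.
\]

\textup{(2)} For any $d$ and generic $c$, the element $\kappa(c_I,c_J)$ determines the unordered pair $\{I,J\}$ of disjoint nonempty subsets of $\{1,\ldots,d\}$.
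\end{lemma}
\begin{proof}
(1). The cycle has multiplicity one, so the index formula applies to $f^{\circ2}$. Put $n_i=2c_i-1$. Then $n_0+n_1+n_2=-1$ and $4/(1-\lambda_i^2)=n_i+2+1/n_i$. The multiplier $\rho$ therefore satisfies
\[
\frac8{\rho-1}=1+\sum_{i=0}^2\frac1{n_i}=\prod_{i=0}^2\Bigl(1+\frac1{n_i}\Bigr)=\frac{8c_0c_1c_2}{n_0n_1n_2}.
\]
So $\rho=\kappa(c_1,c_2)$, which is a nonconstant rational function of the weights.

(2). In lowest terms, $\kappa(c_I,c_J)$ has denominator $c_Ic_J(1-c_I-c_J)$. Its homogeneous linear factors are $c_I$ and $c_J$.
\end{proof}

\subsection{The two-cycles of a comb}
From now on, fix generic weights $c$ in an algebraically closed field $E$, and set
\[
b_j:=c_1+\cdots+c_j,\qquad A:=E[[t_2,\ldots,t_{d-1}]].
\]
A \emph{test field} is an algebraically closed extension $\Omega$ of $E$, complete for a non-archimedean absolute value that is trivial on $E$. Every extension of $E$ carrying such an absolute value embeds isometrically in a test field. We call the elements of the valuation ring $\sO$ \emph{bounded}, and denote reduction by a bar. The residue field contains $E$.

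A configuration $x$ in a test field is a \emph{comb} if its \emph{parameters}
\[
\eps_j:=\frac{x_j-x_1}{x_{j+1}-x_1}\qquad(2\leq j\leq d-1)
\]
all satisfy $|\eps_j|<1$. Every series in $A$ then converges at $\eps=(\eps_j)$. We write $se_j$ for the point with $t_j=s$ and all other coordinates zero.

\begin{proposition}\label{prop:comb}
There are units $U_{ij}\in A^\times$, for $2\leq i\leq j\leq d$, such that the functions
\[
\rho_{ij}(t):=\frac{U_{ij}(t)}{(t_i\cdots t_{j-1})^2}\qquad(\text{so }\rho_{jj}=U_{jj})
\]
have the following properties.

\textup{(1)} If $x$ is a comb with parameters $\eps$, then $\Lambda_c(x)=\{\rho_{ij}(\eps)\}_{i\leq j}$.

\textup{(2)} We have $\rho_{jj}(0)=\kappa(b_{j-1},c_j)$.

\textup{(3)} Let $2\leq j\leq d-1$, and let $s$ be an element of a test field with $0<|s|<1$. Then $\rho_{ll}(se_j)\in E$ for $l\neq j,j+1$, and
\[
\{\rho_{jj}(se_j),\ \rho_{j,j+1}(se_j),\ \rho_{j+1,j+1}(se_j)\}=\Lambda_{(b_{j-1},c_j,c_{j+1})}(0,s,1).
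\]
\end{proposition}
\begin{proof}
Put $x_1=0$ and $x_j=t_j\cdots t_{d-1}$ for $2\leq j\leq d$. For $r<l$, the ratio $x_r/x_l$ lies in the maximal ideal of $A$. For $j\geq2$, the function
\[
R_j(z):=x_jR(x_jz)=\sum_{r\leq j}\frac{c_r}{z-x_r/x_j}+\sum_{r>j}\frac{c_r\,x_j/x_r}{(x_j/x_r)z-1}
\]
therefore has coefficients in $A$, and at $t=0$ it equals $b_{j-1}/z+c_j/(z-1)$.

Fix $2\leq i\leq j\leq d$, and put $\delta=x_i/x_j=t_i\cdots t_{j-1}$. With $p=x_iP$ and $q=x_jQ$, the equations \eqref{eq:cycle} become
\begin{equation}\label{eq:PQ}
R_i(P)+\frac{\delta}{Q-\delta P}=0,\qquad R_j(Q)-\frac1{Q-\delta P}=0.
\end{equation}
The multiplier \eqref{eq:mult} becomes $U/\delta^2$, where
\begin{equation}\label{eq:U}
U=\bigl(\delta^2+(Q-\delta P)^2R_i'(P)\bigr)\bigl(1+(Q-\delta P)^2R_j'(Q)\bigr).
\end{equation}
The Jacobian determinant of \eqref{eq:PQ} with respect to $(P,Q)$ is $(U-\delta^2)/(Q-\delta P)^4$.

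We first solve \eqref{eq:PQ} at $t=0$. If $i=j$, then $\delta=1$, and we take for $(P,Q)$ the two-cycle of the quadratic map with weights $(b_{j-1},c_j)$ and configuration $(0,1)$. Here $U=\kappa(b_{j-1},c_j)\neq0,1$. If $i<j$, then $\delta=0$, and the system separates into
\[
\frac{b_{i-1}}P+\frac{c_i}{P-1}=0,\qquad\frac{b_{j-1}-1}Q+\frac{c_j}{Q-1}=0.
\]
These equations have the simple roots $P=b_{i-1}/b_i$ and $Q=(b_{j-1}-1)/(b_j-1)$. So the Jacobian is nonzero, and hence so is $U$.

In both cases $P,Q\notin\{0,1\}$, and $Q-\delta P$, $U$ and the Jacobian are nonzero. By the formal implicit function theorem, the solution lifts uniquely to a solution $P,Q\in A^\times$ of \eqref{eq:PQ}. Define $U_{ij}\in A^\times$ by \eqref{eq:U}. Then (2) holds.

For (1), normalize the comb and evaluate at $t=\eps$. Each pair $i\leq j$ gives a two-cycle with $|p|=|x_i|$, $|q|=|x_j|$, and multiplier $\rho_{ij}(\eps)$. These $\binom d2$ cycles are distinct, so they are all the two-cycles, each with multiplicity one.

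For (3), note that at $t=se_j$ every ratio $x_r/x_l$ with $r<l$ vanishes, except for $x_j/x_{j+1}=s$. Thus $R_l$ does not depend on $s$ for $l\neq j,j+1$. Moreover, $R_j$ and $R_{j+1}$ become the functions $R_2$ and $R_3$ attached to the weights $(b_{j-1},c_j,c_{j+1})$ and the comb $(0,s,1)$. Now use the uniqueness of the lifts, together with (1) in degree three.
\end{proof}

\section{Bounded multipliers and boundary control}\label{sec:count}
\subsection{Clusters}
Let $y$ be any configuration in a test field $\Omega$. A \emph{cluster} is a set $C=\{i\colon y_i\in D\}$ with at least two elements, where $D\subseteq\Omega$ is a closed disc. Let $D_C$ be the smallest such disc and $r_C$ its radius. The equivalence relation $|y_i-y_j|<r_C$ divides $C$ into $m_C\geq2$ \emph{blocks}, each of which is a singleton or a cluster. So the clusters are the interior vertices of a rooted tree with $d$ leaves, in which $C$ has $m_C$ children. Counting edges gives
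\begin{equation}\label{eq:tree}
\sum_C(m_C-1)=d-1.
\end{equation}

\begin{lemma}\label{lem:cluster}
Each cluster $C$ gives $\binom{m_C}2$ two-cycles of $f_{c,y}$ with bounded multiplier, counted with multiplicity. Different clusters give different cycles. If $C$ has just two blocks $I$ and $J$, then the multiplier of its cycle reduces to $\kappa(c_I,c_J)$.
\end{lemma}
\begin{proof}
After an affine change, $D_C=\sO$. The blocks $I_1,\ldots,I_m$ of $C$ then correspond to the distinct residues $\xi_1,\ldots,\xi_m$ of the $y_i$ with $i\in C$, and $|y_i|>1$ for $i\notin C$. Let $g$ be the degree-$m$ map over the residue field with configuration $\xi$ and generic weights $(c_{I_1},\ldots,c_{I_m})$. We lift the $\binom m2$ two-cycles of $g$ to two-cycles of $f=f_{c,y}$.

Say that $h\in\Omega(z)$ is \emph{regular} at a residue $\alpha$ if $h=G/H$ with $G,H\in\sO[z]$ and $\bar H(\alpha)\neq0$. Its reduction is then $\bar G/\bar H$. Let $\{\alpha,\beta\}$ be a two-cycle of $g$. It avoids the fixed points $\infty,\xi_1,\ldots,\xi_m$. So $R=\sum_ic_i/(z-y_i)$ is regular at $\alpha$ and $\beta$, with reduction $\sum_lc_{I_l}/(z-\xi_l)$; the terms with $i\notin C$ reduce to zero. By \eqref{eq:cycle}, this reduction is nonzero at $\alpha$ and $\beta$. Hence $f$ is regular at both points with reduction $g$, and $f^{\circ2}$ is regular at $\alpha$ with reduction $g^{\circ2}$.

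Write $f^{\circ2}(z)-z=G/H$ as above. Counted with multiplicity, the number of roots of $G$ with residue $\alpha$ is the order of $\bar G$ at $\alpha$, which is the multiplicity of the cycle $\{\alpha,\beta\}$. Each such root $p$ satisfies
\[
\overline{f(p)}=\beta\neq\alpha,\qquad\overline{(f^{\circ2})'(p)}=(g^{\circ2})'(\alpha).
\]
This gives the required cycles, and the last assertion follows from Lemma~\ref{lem:quad}(1). Finally, $D_C$ is the smallest closed disc containing $p$ and $f(p)$, so the cycle determines $C$.
\end{proof}

\subsection{The multipliers recognize a comb}
\begin{proposition}\label{prop:count}
Let $x$ and $y$ be configurations in a test field with $\Lambda_c(y)=\Lambda_c(x)$. If $x$ is a comb, then so is $y$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:comb}, $\Lambda_c(x)$ has exactly $d-1$ bounded elements, with residues $\kappa(b_{j-1},c_j)$ for $2\leq j\leq d$. Summing over the clusters of $y$, Lemma~\ref{lem:cluster} and \eqref{eq:tree} give
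\[
d-1\geq\sum_C\binom{m_C}2\geq\sum_C(m_C-1)=d-1.
\]
So every cluster has two blocks, and every bounded multiplier comes from a cluster. By Lemma~\ref{lem:quad}(2), for each $j$ there is a cluster with blocks $\{1,\ldots,j-1\}$ and $\{j\}$. Hence $|y_{j-1}-y_1|<|y_j-y_1|$.
\end{proof}

\subsection{Cubic maps}
In degree three, every degenerate configuration is a comb for some ordering of the labels. We can therefore use the classical argument that a nonconstant function on a complete curve is determined by its divisors over $0$, $1$ and $\infty$.

\begin{lemma}\label{lem:cubic}
Let $d=3$. Let $s$ and $s'\neq0,1$ lie in an extension of $E$, with $s\notin E$.

\textup{(1)} No element of $\Lambda_c(0,s,1)$ belongs to $E$.

\textup{(2)} If $\Lambda_c(0,s',1)=\Lambda_c(0,s,1)$, then $s'=s$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, both statements concern polynomials over $E(s,s')$, so we may embed this field in test fields as we please. Every $h\in E(s,s')\setminus E$ is transcendental over $E$. Extending the $h$-adic absolute value of $E(h)$ gives an embedding with $|h|<1$. We may also permute the pairs $(c_i,x_i)$, $1\leq i\leq3$, without changing $f_{c,x}$. Put $x=(0,s,1)$ and $y=(0,s',1)$.

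(1). Suppose that $\rho\in\Lambda_c(x)\cap E$. In every embedding, $\rho$ is bounded and equal to its own residue. Taking $|s|<1$, Proposition~\ref{prop:comb} shows that $\rho$ is $\kappa(c_1,c_2)$ or $\kappa(c_1+c_2,c_3)$. Taking $|s|>1$ and exchanging the labels $2$ and $3$ shows that $\rho$ is $\kappa(c_1,c_3)$ or $\kappa(c_1+c_3,c_2)$. This contradicts Lemma~\ref{lem:quad}(2).

(2). We claim that, for every embedding and every ordering $(i,j,l)$ of $1,2,3$,
\[
\left|\frac{x_j-x_i}{x_l-x_i}\right|=\left|\frac{y_j-y_i}{y_l-y_i}\right|.
\]
If either side is less than $1$, then both $x$ and $y$ are combs for this ordering, by Proposition~\ref{prop:count}. By Proposition~\ref{prop:comb}, both sides then equal $|\rho|^{-1/2}$, where $\rho$ is the unique unbounded multiplier. If either side exceeds $1$, exchange $j$ and $l$. Otherwise both sides equal $1$.

Thus $s'/s$ and $(s'-1)/(s-1)$ have absolute value $1$ in every embedding, so they are elements $\alpha,\beta$ of $E$. The relation $\alpha s-1=\beta(s-1)$ forces $\alpha=\beta=1$.
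\end{proof}

\section{Reconstruction}\label{sec:rec}
\subsection{Recovering the ordered fixed points}
Since $E$ is algebraically closed of characteristic other than $2$, every unit of $A$ is a square. For $2\leq j\leq d-1$, choose
\begin{equation}\label{eq:eta}
\eta_j\in t_jA^\times\quad\text{with}\quad\rho_{j,j+1}=\eta_j^{-2}.
\end{equation}
The matrix $(\partial\eta_j/\partial t_l)$ is invertible over $A$, so $\eta=(\eta_j)$ is a system of formal coordinates. In particular, $t_j=\eta_jV_j(\eta)$ for some power series $V_j$ over $E$ with $V_j(0)\neq0$.

Give $A$ the absolute value $|h|=2^{-\operatorname{ord}h}$, where $\operatorname{ord}h$ is the least total degree of a term of $h$. Fix a test field $\Omega$ containing $A$ isometrically.

\begin{theorem}\label{thm:ordered}
Let $x$ be the normalized comb in $\Omega$ with parameters $t=(t_2,\ldots,t_{d-1})$. If $y$ is a normalized configuration in $\Omega$ with $\Lambda_c(y)=\Lambda_c(x)$, then $y=x$.
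\end{theorem}
\begin{proof}
There is nothing to prove for $d=2$, so let $d\geq3$. By Proposition~\ref{prop:count}, $y$ is a comb. Let $\eps$ be its parameters; we must show that $\eps=t$. The residues $\rho_{ll}(0)$ of the bounded multipliers are distinct, so
\begin{equation}\label{eq:diag}
\rho_{ll}(\eps)=\rho_{ll}(t)\qquad(2\leq l\leq d).
\end{equation}
We have $|\rho_{ij}(t)|=4^{j-i}$, so every unbounded multiplier has absolute value at least $4$. Applied to $\rho_{j,j+1}(\eps)$, this gives $|\eps_j|\leq1/2$ for all $j$, and hence $|\rho_{ij}(\eps)|\geq4^{j-i}$. The $d-2$ multipliers $\rho_{j,j+1}(t)$ of absolute value $4$ must therefore be the $\rho_{j,j+1}(\eps)$, in some order. So there are a permutation $\pi$ of $\{2,\ldots,d-1\}$ and signs $\sigma_j=\pm1$ with
\begin{equation}\label{eq:signs}
\eta_j(\eps)=\sigma_j\,\eta_{\pi(j)}(t)\qquad(2\leq j\leq d-1).
\end{equation}
It follows that
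\[
\eps_j=\eta_j(\eps)\,V_j(\eta(\eps))\in t_{\pi(j)}A^\times.
\]
Thus \eqref{eq:diag} and \eqref{eq:signs} are identities of formal power series in $t$, and we may restrict them to a coordinate axis.

Fix $j$, put $n=\pi(j)$, and substitute $t=se_n$, where $s$ is a variable. Then $\eps$ becomes $s'e_j$ for some $s'\in E[[s]]$ of order one, and we obtain
\begin{equation}\label{eq:axis}
\rho_{ll}(s'e_j)=\rho_{ll}(se_n)\quad(2\leq l\leq d),\qquad\eta_j(s'e_j)=\sigma_j\,\eta_n(se_n).
\end{equation}
Embed the $s$-adic field $E((s))$ in a test field, and put $c'=(b_{j-1},c_j,c_{j+1})$. For $l=j,j+1$, Proposition~\ref{prop:comb}(3) shows that $\rho_{ll}(s'e_j)$ belongs to $\Lambda_{c'}(0,s',1)$, so it is not in $E$ by Lemma~\ref{lem:cubic}(1). But $\rho_{ll}(se_n)\in E$ unless $l\in\{n,n+1\}$. Hence $n=j$.

Now \eqref{eq:eta}, \eqref{eq:axis} and Proposition~\ref{prop:comb}(3) give $\Lambda_{c'}(0,s',1)=\Lambda_{c'}(0,s,1)$. By Lemma~\ref{lem:cubic}(2), $s'=s$, and the last equation in \eqref{eq:axis} then gives $\sigma_j=1$. As $j$ was arbitrary, $\eta(\eps)=\eta(t)$, and so $\eps=t$.
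\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sX\subseteq\A_F^{2d-2}$ be the open set of pairs $(c,x)$ such that $c_0c_1\cdots c_d\neq0$ and $x$ is a normalized configuration. By Proposition~\ref{prop:nf}, the image of the morphism
\[
\sX\to\sM_{d,F},\qquad(c,x)\mapsto[f_{c,x}],
\]
is the nonempty open set of classes with simple fixed points. We thus have inclusions of function fields
\[
L:=F\bigl(\overline{\tau_{d,2,F}(\sM_{d,F})}\bigr)\ \subseteq\ M:=F(\sM_{d,F})\ \subseteq\ K:=F(\sX),
\]
and we must show that $L=M$.

Let $(c,x)$ be the generic point of $\sX$, and put $f=f_{c,x}$ and $t_j=x_j/x_{j+1}$. Then $K=F(c,t)$, and $L$ is generated over $F$ by the coefficients of $\Phi_{1,f}$ and $\Phi_{2,f}$. Take for $E$ an algebraic closure of $F(c)$. Then $K\subseteq\operatorname{Frac}A\subseteq\Omega$, and $x$ is the comb of Theorem~\ref{thm:ordered}.

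\smallskip

We first prove that $K=L(c)$. Let $\theta$ be a derivation of $K$ that vanishes on $L(c)$. Then $\theta=\sum_ja_j\,\partial/\partial t_j$ with $a_j\in K$, and this formula extends $\theta$ to $\operatorname{Frac}A$. Taking the logarithmic derivative of \eqref{eq:split} with respect to $\theta$ gives
\[
\sum_{i\leq j}\frac{2\,\theta(\rho_{ij})}{T-\rho_{ij}}=0.
\]
The $\rho_{ij}$ are distinct: those with $i<j$ have distinct nontrivial monomial denominators, and those with $i=j$ have distinct constant terms. Hence $\theta(\rho_{ij})=0$ for all $i\leq j$. By \eqref{eq:eta}, $\theta(\eta_j)=0$ for all $j$, so $\theta=0$. A finitely generated field extension without nonzero derivations is finite and separable \cite[Ch.~VIII, \S~5]{Lan02}. Thus $K/L(c)$ is finite and separable.

An embedding $K\to\Omega$ over $L(c)$ fixes $c$ and $\Phi_{2,f}$. By \eqref{eq:split}, it sends $x$ to a normalized configuration $y$ with $\Lambda_c(y)=\Lambda_c(x)$, and Theorem~\ref{thm:ordered} gives $y=x$. So there is only one such embedding, and $K=L(c)$.

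\smallskip

We next forget the ordering. The field $K=L(\lambda_0,\ldots,\lambda_d)$ is a splitting field of $\Phi_{1,f}$ over $L$, so $[K:L]\leq(d+1)!$. On the other hand, $\mathfrak S_{d+1}$ acts on $\sX$: permute the pairs $(c_i,x_i)$ for $0\leq i\leq d$, and then apply the M\"obius transformation that restores $(x_0,x_1,x_d)=(\infty,0,1)$. This action is faithful, since it permutes the distinct functions $c_i$. By Proposition~\ref{prop:nf}, it preserves $[f_{c,x}]$. So $K$ has $(d+1)!$ distinct automorphisms over $M$, and $[K:M]\geq(d+1)!$. Therefore $L=M$, which is the asserted birationality.

\smallskip

Finally, let $F$ be algebraically closed, write $\tau=\tau_{d,2,F}$, and let $u_1,\ldots,u_r$ generate the coordinate ring of $\sM_{d,F}$. Since $M=L$, there are polynomials $G_1,\ldots,G_r,H$ with $H\circ\tau\neq0$ and $(H\circ\tau)\,u_i=G_i\circ\tau$. The dense open set where $H\circ\tau$ does not vanish is a union of fibers of $\tau$. On it, $\tau$ determines every $u_i$, so each of these fibers is a single point.
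\end{proof}

\subsection{Characteristic two}\label{subsec:char2}
Zhang \cite[\S~4.3]{Zha26} sketches a proof of the next statement, based on a third term of the multiplier expansion and a second set of pair invariants. The argument above requires no further expansion.

\begin{proposition}
If $F$ is algebraically closed of characteristic $2$, then $\tau_{d,2,F}$ is generically injective for every $d\geq2$.
\end{proposition}
\begin{proof}
Up to and including Theorem~\ref{thm:ordered}, the hypothesis on the characteristic was used twice. The first use was in Lemma~\ref{lem:quad}(1). By the characteristic-zero case,
\[
\Phi_{2,f}(T)=\bigl(T-\kappa(c_1,c_2)\bigr)^2\prod_{i=0}^2(T-\lambda_i^2)
\]
holds for the quadratic map $f=f_{c,(0,1)}$ over $\Z[c_1,c_2,(c_0c_1c_2)^{-1}]$, so it also holds modulo $2$. The second use was the square root in \eqref{eq:eta}. Each factor of \eqref{eq:U} is an $E$-linear combination of squares in $A$, and is therefore a square in characteristic $2$. So Theorem~\ref{thm:ordered} remains true.

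With $L\subseteq M\subseteq K$ as above, every automorphism of $\Omega$ over $L(c)$ thus fixes $K$ pointwise. Hence $K/L(c)$ is purely inseparable. The count of degrees, applied to separable degrees, shows that $M/L$ is purely inseparable. The last paragraph of the preceding proof now applies with $u_i^{2^N}$ in place of $u_i$, for $N$ large.
\end{proof}

\end{document}
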